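\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Open Problem}
\numberwithin{equation}{section}

\begin{document}
\title{Crystal expansions of affine stable Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

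\begin{abstract}
Affine stable Grothendieck polynomials represent Schubert classes in the K-theory of the affine Grassmannian. Lam, Schilling, and Shimozono conjectured that they expand into affine Schur functions with alternating signs. We prove this conjecture for all affine permutations. A signature rule on reduced words produces a union of affine Demazure crystals, whose Yamanouchi elements count the multiplicities of affine Stanley symmetric functions. In the Grassmannian case this is a combinatorial rule for the affine Schur coefficients, and dually for the expansion of $k$-Schur functions into K-$k$-Schur functions. The same signature rule determines the signs of the inverse expansion, extending a theorem of Bai and Guo to all affine permutations.
\end{abstract}

\maketitle

\section{Introduction}

The homology and cohomology of the affine Grassmannian of $SL_n$ can be described by symmetric functions. With $k=n-1$, T.~Lam~\cite{Lam08} showed that their Schubert bases are the $k$-Schur functions and the affine Schur functions, respectively. The affine Schur functions are those affine Stanley symmetric functions $F_w$~\cite{Lam06} for which the affine permutation $w$ is Grassmannian. Every $F_w$ is a nonnegative sum of them.

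In K-theory, $F_w$ is replaced by the affine stable Grothendieck polynomial $\G_w$~\cite{Lam06}. This power series has lowest term $F_w$, and for Grassmannian $w$ it enumerates affine set-valued tableaux~\cite{Morse12}. The dual basis consists of the K-$k$-Schur functions. T.~Lam--A.~Schilling--M.~Shimozono identified both families with Schubert bases and proposed a list of positivity properties~\cite[Conj.~7.20, 7.21]{LSS10}. The signs of the cup product were established by S.~Baldwin--S.~Kumar~\cite{BK17}, and those of the branching from $k$ to $k+1$ by J.~Blasiak--J.~Morse--G.~Seelinger~\cite{BMS22}. Recently, H.~Bai--P.~Guo~\cite{BG26} proved that K-$k$-Schur functions are $k$-Schur positive. We consider~\cite[Conj.~7.21(2)]{LSS10}, which to our knowledge has remained open:
\begin{quote}
\emph{Every $\G_w$ expands into affine Schur functions with signs that alternate by degree.}
\end{quote}
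For Grassmannian $w$, this concerns the inverse of the matrix in~\cite{BG26}, whose signs do not follow from that result.

For finite permutations, the corresponding Schur expansions are due to S.~Fomin--C.~Greene~\cite{FG98} and C.~Lenart~\cite{Lenart00}; see also~\cite{Lenart99} for the expansion into Schubert polynomials. C.~Monical--O.~Pechenik--T.~Scrimshaw~\cite{MPS} explained the Grassmannian case with crystals. They use a signature rule to place set-valued tableaux inside a tensor product of ordinary crystals, so that each multiplicity counts Yamanouchi elements. Their search for K-crystals is guided by the observation that a K-theoretic divided difference is an ordinary one composed with a linear factor.

Our aim is to prove analogous expansions in the affine setting. There can be no $\fsl_m$-crystal structure on affine set-valued tableaux for large $m$, since even $F_w$ need not be Schur positive. We therefore put the crystal on the multiplicities. We split each linear factor into a dominant and an antidominant weight, and a signature rule on a suitable reduced word of $v$ cancels every antidominant weight that matters. What survives is a union of $U_q(\widehat{\fsl}_n)$-Demazure crystals. Our main result (Theorem~\ref{thm:main}) is that, for every affine permutation $w$,
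\[
\G_w(\xx;\beta)=\sum_v \beta^{\ell(v)-\ell(w)}\,M_w^v\,F_v(\xx),
\]
where $M_w^v$ counts the Yamanouchi elements of type $w$ in the crystal attached to $v$. Setting $\beta=-1$ and applying Lam's theorem proves the conjecture. When $w$ is Grassmannian, only Grassmannian $v$ occur, so the formula is itself the affine Schur expansion. We also determine the signs of the inverse matrix (Theorem~\ref{thm:inverse}). The Grassmannian case of that result is the theorem of Bai--Guo.

Several ingredients come from earlier work. We compute in the K-theoretic nil-Hecke ring of~\cite{KK90}, as in~\cite{LSS10}, and Lemma~\ref{lem:central} is due to Lam~\cite{Lam08}. The positivity obtained by moving a dominant weight past Demazure operators is that of the K-theoretic Chevalley formula~\cite{PR99,LS14}. Our crystals are generalized Demazure crystals~\cite{LLM02}, which were applied to Catalan functions in~\cite{BMP24}. The raising operator formula of~\cite{BMS22} suggested that the two Schubert bases differ by a twist by line bundles.

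Section~\ref{sec:background} collects background. In Section~\ref{sec:crystal}, we give the signature rule and construct the crystals. Section~\ref{sec:main} proves the expansion, and Section~\ref{sec:grass} makes it explicit for Grassmannian elements. Section~\ref{sec:inverse} treats the inverse expansion.

\section{Background}
\label{sec:background}

Throughout, $n\geq 2$, $k=n-1$, and $I=\ZZ/n\ZZ$.

\subsection{Affine Stanley and Grothendieck functions}

The \defn{affine symmetric group} $W$ is generated by the bijections $s_i\colon\ZZ\to\ZZ$ for $i\in I$, where $s_i$ exchanges $p$ and $p+1$ for all $p\equiv i$. We write $\ell$ for length and $\leq$ for Bruhat order. We say $i$ is a \defn{left descent} of $w$ if $s_iw<w$. The \defn{Demazure product} is the associative product with $s_i*w=\max(w,s_iw)$.

For $J\subsetneq I$, a \defn{cyclically decreasing word} lists each element of $J$ once, with $i+1$ before $i$ whenever both lie in $J$. All such words are reduced words of a single element $c_J$. The \defn{affine stable Grothendieck polynomial} is
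\[
\G_w(\xx;\beta)=\sum_{c_{J_1}*c_{J_2}*\cdots=w}\beta^{|J_1|+|J_2|+\cdots-\ell(w)}\,x_1^{|J_1|}x_2^{|J_2|}\cdots,
\]
where all but finitely many $J_p$ are empty. The \defn{affine Stanley symmetric function} is $F_w=\G_w(\xx;0)$. Both are symmetric~\cite{Lam06}. The normalization of~\cite{LSS10} is $\beta=-1$.

We call $w$ \defn{Grassmannian} if it has no left descent other than $0$. The \defn{affine Schur functions} are the $F_w$ with $w$ Grassmannian; they are linearly independent. The ring $\ZZ[h_1,\dotsc,h_k]$ has two bases indexed by Grassmannian elements: the \defn{$k$-Schur functions} $s^{(k)}_w$ and the \defn{K-$k$-Schur functions} $g^{(k)}_w$. Under the Hall inner product, they are dual to the $F_w$ and the $\G_w(\xx;-1)$, respectively~\cite{Lam08,LSS10}.

\begin{remark}
Most references use right descents to define Grassmannian elements. The anti-automorphism $s_i\mapsto s_{-i}$ exchanges the two conventions and sends $c_J$ to $c_{-J}$. Since $\G_w$ is symmetric, both conventions give the same functions.
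\end{remark}

\begin{thm}[{\cite[\S8]{Lam08}}]
\label{thm:lam}
For every $v\in W$, the function $F_v$ is a nonnegative integer combination of affine Schur functions.
\end{thm}

\subsection{Demazure operators}

Let $P=\ZZ\delta\oplus\bigoplus_{i\in I}\ZZ\Lambda_i$ be the weight lattice of $\widehat{\fsl}_n$. The simple roots are $\alpha_i=2\Lambda_i-\Lambda_{i-1}-\Lambda_{i+1}$, with $\delta$ added when $i=0$. The coroots satisfy $\langle\Lambda_j,\alpha_i^\vee\rangle=\delta_{ij}$ and $\langle\delta,\alpha_i^\vee\rangle=0$. Put $\rho=\sum_i\Lambda_i$. The group $W$ acts faithfully on $P$ and on $\overline P=P/\ZZ\delta$.

The \defn{Demazure operators} act on $\ZZ[P]$ and on $\ZZ[\overline P]$ by
\[
\pi_if=\frac{f-e^{-\alpha_i}s_if}{1-e^{-\alpha_i}}.
\]
They are idempotent and satisfy the braid relations. Hence $\pi_w$ is defined for $w\in W$, and $\pi_u\pi_w=\pi_{u*w}$. Regarding $e^\mu$ as a multiplication operator, we have
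\begin{equation}
\label{eq:commute}
e^\mu\pi_i=\pi_ie^{s_i\mu}+\frac{e^\mu-e^{s_i\mu}}{1-e^{-\alpha_i}},
\end{equation}
where the fraction is a Laurent polynomial. In particular, $e^{\pm\Lambda_j}$ commutes with $\pi_i$ for $j\neq i$.

Let $\cK$ be the ring of operators on $\ZZ[\overline P]$ generated by the $\pi_i$ and the $e^\mu$.

\begin{lemma}[{cf.~\cite{KK90}}]
\label{lem:basis}
Every element of $\cK$ is uniquely a finite sum $\sum_w\pi_wq_w$ with $q_w\in\ZZ[\overline P]$.
\end{lemma}

\begin{proof}
Existence follows from~\eqref{eq:commute}. Over the fraction field, $\pi_w$ is a linear combination of the elements $u\leq w$, in which $w$ has nonzero coefficient. The characters $\mu\mapsto e^{u\mu}$ of $\overline P$ are distinct, so they are linearly independent. Uniqueness follows by considering a maximal $w$ with $q_w\neq0$.
\end{proof}

Let $\cM$ be the quotient of $\cK$ by the left ideal generated by all $e^\mu-1$. We write $\equiv$ for equality in $\cM$. By Lemma~\ref{lem:basis}, the $\pi_w$ form a $\ZZ$-basis of $\cM$, and
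\[
\sum_w\pi_wq_w\equiv\sum_wq_w(1)\,\pi_w,
\]
where $q(1)$ is the sum of the coefficients of $q$.

\subsection{Demazure crystals}

For dominant $\nu\in P$, let $B(\nu)$ be the highest weight $U_q(\widehat{\fsl}_n)$-crystal with highest weight element $u_\nu$. We use the tensor product convention of~\cite{MPS}. Thus each factor $b$ contributes $\varphi_i(b)$ signs $+$ followed by $\varepsilon_i(b)$ signs $-$, pairs $-+$ cancel, and $f_i$ acts on the factor holding the rightmost remaining $+$. An element is \defn{Yamanouchi} if every $e_i$ sends it to $0$.

For a finite subset $X$ of a crystal, put $\ch X=\s{}um_{b\in X}e^{\wt(b)}$ and
\[
\cF_iX=\{f_i^pb\mid b\in X,\ p\geq0\}\setminus\{0\}.
\]
Given a reduced word $a_1\cdots a_m$ of $w$, the \defn{Demazure crystal} is $B_w(\nu)=\cF_{a_1}\cdots\cF_{a_m}\{u_\nu\}$.

\begin{thm}[{\cite{Kas93}}]
\label{thm:kashiwara}
The set $B_w(\nu)$ depends only on the weight $w\nu$. We have $\cF_iB_w(\nu)=B_{s_i*w}(\nu)$ and $\ch B_w(\nu)=\pi_w(e^\nu)$. The weight $w\nu$ occurs once, and every other weight exceeds it by a sum of simple roots.
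\end{thm}

The last statement shows that the characters attached to distinct weights $w\nu$ are linearly independent.

A finite subset $X$ of a direct sum of highest weight crystals is a \defn{Demazure sum} if it meets each component either in the empty set or in a Demazure crystal. Each of these Demazure crystals contains exactly one Yamanouchi element $b$. If $\nu=\wt(b)$ is strictly dominant, then this Demazure crystal is $B_w(\nu)$ for a unique $w$, which we call the \defn{type} of $b$.

\begin{thm}[{\cite{Joseph03,LLM02}}]
\label{thm:joseph}
For dominant $\lambda,\nu$ and $w\in W$, the subset $B_w(\nu)\otimes u_\lambda$ of $B(\nu)\otimes B(\lambda)$ is a Demazure sum.
\end{thm}

\section{Crystals from reduced words}
\label{sec:crystal}

We begin with a signature rule on words in the alphabet $I$.

\begin{dfn}
Let $\ba=a_1\cdots a_m$ be a word. Its \defn{$i$-signature} is obtained by writing $-$ for each letter $i$ and $+$ for each letter $i-1$. We say $\ba$ is \defn{admissible} if no $i$-signature has two adjacent signs $-$. In other words, any two occurrences of $i$ are separated by an $i-1$.

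For a position $t$ with $a_t=i$, let $t'$ be the previous position holding an $i$, or $t'=0$ if there is none. Define
\[
d_t=\#\{r\mid t'<r<t,\ a_r=i-1\}-\begin{cases}1&\text{if }t'>0,\\0&\text{if }t'=0.\end{cases}
\]
\end{dfn}

Thus $\ba$ is admissible if and only if every $d_t\geq0$. In that case, after we cancel pairs $-+$ in the $a_t$-signature, $d_t$ counts the surviving signs $+$ between positions $t'$ and $t$.

\begin{lemma}
\label{lem:admissible}
Every $v\in W$ has an admissible reduced word.
\end{lemma}

\begin{proof}
For $n=2$, reduced words alternate and so are admissible. Assume $n\geq3$. For a reduced word $\ba$ of $v$, put $v_t=s_{a_1}\cdots s_{a_t}$ and
\[
\sigma(\ba)=\sum_{t=1}^m\bigl(2p_t-v_{t-1}(p_t)-v_{t-1}(p_t+1)\bigr),
\]
where $p_t$ is any integer congruent to $a_t$. By periodicity, the choice of $p_t$ does not matter.

A commutation move exchanges two terms of this sum. Next consider a factor $i,i+1,i$ preceded by a word for $u$. Take $p\equiv i$ and let $S=u(p)+u(p+1)+u(p+2)$. This factor contributes $6p+2-2S$, whereas $i+1,i,i+1$ would contribute $6p+4-2S$. So the braid move from the first to the second increases $\sigma$.

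Choose $\ba$ with $\sigma(\ba)$ maximal, and suppose it is not admissible. Among all pairs of equal letters $i$ with no $i-1$ between them, choose one at the smallest distance. There is no $i$ between them. There is at most one $i+1$ between them, since two would form a closer such pair. If there is no $i+1$, commutation moves make the two letters adjacent, which contradicts reducedness. If there is exactly one, commutation moves produce a factor $i,i+1,i$, and a braid move then increases $\sigma$. This is again a contradiction.
\end{proof}

\begin{dfn}
Let $\ba=a_1\cdots a_m$ be admissible, and let $N$ be a positive integer. Starting from $X_{m+1}=\{u_{N\rho}\}$, set
\[
X_t=(\cF_{a_t}X_{t+1})\otimes u_{d_t\Lambda_{a_t}}\qquad(t=m,\dotsc,1).
\]
Define $B_N(\ba)=X_1$. We also define the operator
\[
\Theta_\ba=e^{d_1\Lambda_{a_1}}\pi_{a_1}\,e^{d_2\Lambda_{a_2}}\pi_{a_2}\cdots e^{d_m\Lambda_{a_m}}\pi_{a_m}.
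\]
\end{dfn}

\begin{prop}
\label{prop:count}
Let $\ba$ be admissible. Then $B_N(\ba)$ is a Demazure sum. For $N$ sufficiently large, its Yamanouchi elements have strictly dominant weights, and the number $M_w^\ba$ of those of type $w$ does not depend on $N$. Moreover,
\[
\Theta_\ba\equiv\sum_wM_w^\ba\,\pi_w.
\]
\end{prop}

\begin{proof}
Let $X$ be a Demazure sum. By Theorem~\ref{thm:kashiwara}, $\cF_iX$ is a Demazure sum with character $\pi_i(\ch X)$. By Theorem~\ref{thm:joseph}, $X\otimes u_\lambda$ is a Demazure sum for dominant $\lambda$, and its character is $e^\lambda\ch X$. Since every $d_t\geq0$, it follows that $B_N(\ba)$ is a Demazure sum with character $\Theta_\ba(e^{N\rho})$.

Using~\eqref{eq:commute} over $\ZZ[P]$, write $\Theta_\ba=\sum_{w,\mu}q_{w,\mu}\,\pi_we^\mu$ as a finite sum with integer coefficients. Take $N$ so large that $N\rho+\mu$ is strictly dominant for every $\mu$ that occurs. Then
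\[
\ch B_N(\ba)=\sum_{w,\mu}q_{w,\mu}\ch B_w(N\rho+\mu),
\]
and the weights $w(N\rho+\mu)$ in this sum are distinct. By linear independence, $B_N(\ba)$ consists of exactly $q_{w,\mu}$ copies of each $B_w(N\rho+\mu)$. Hence $M_w^\ba=\sum_\mu q_{w,\mu}$, which is the coefficient of $\pi_w$ in the class of $\Theta_\ba$ in $\cM$.
\end{proof}

\section{The affine Schur expansion}
\label{sec:main}

From now on we work over $\overline P$. Put
\[
z_i=e^{\Lambda_i-\Lambda_{i-1}},\qquad y_i=1-z_i^{-1}.
\]
Then $e^{\alpha_i}=z_i/z_{i+1}$, and $s_i$ exchanges $z_i$ and $z_{i+1}$ while fixing the other $z_j$. Define
\begin{equation}
\label{eq:twist}
\partial_i=\pi_iz_{i+1}=\pi_i\,e^{\Lambda_{i+1}}e^{-\Lambda_i},
\qquad\text{so that}\qquad
\pi_i=\partial_i(1-y_{i+1}).
\end{equation}
A direct computation gives
\[
\partial_if=\frac{z_iz_{i+1}(f-s_if)}{z_i-z_{i+1}}=\frac{f-s_if}{y_i-y_{i+1}}.
\]
Thus the $\partial_i$ are the Newton divided differences in the variables $y_j$. They square to zero and satisfy the braid relations. A product $\partial_{a_1}\cdots\partial_{a_m}$ is therefore zero if the word is not reduced, and is an operator $\partial_v$ depending only on $v=s_{a_1}\cdots s_{a_m}$ otherwise. The Leibniz rule gives
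\begin{equation}
\label{eq:leibniz}
y_i\partial_i=\partial_iy_{i+1}+1,\qquad y_{i+1}\partial_i=\partial_iy_i-1,\qquad y_j\partial_i=\partial_iy_j\quad(j\neq i,i+1).
\end{equation}

The next proposition explains the signature rule.

\begin{prop}
\label{prop:twist}
Let $\ba$ be an admissible reduced word of $v$. Then $\partial_v\equiv\Theta_\ba$. Consequently, $M_w^v:=M_w^\ba$ depends only on $v$ and $w$. We have $M_v^v=1$. If $M_w^v\neq0$, then $w\leq v$ and every left descent of $v$ is a left descent of $w$.
\end{prop}

\begin{proof}
Substitute~\eqref{eq:twist} into $\partial_{a_1}\cdots\partial_{a_m}$. Move each factor $e^{\pm\Lambda_j}$ to the right until it reaches the next $\pi_j$ or the end of the product. Consider the factors that stop in front of $\pi_{a_t}$, where $a_t=i$. There is one $e^{\Lambda_i}$ for each letter $i-1$ between positions $t'$ and $t$, and there is one $e^{-\Lambda_i}$ if $t'>0$. Their product is $e^{d_t\Lambda_i}$. Hence $\partial_v=\Theta_\ba e^\tau$ for some $\tau\in\overline P$, and so $\partial_v\equiv\Theta_\ba$.

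Now expand $\Theta_\ba$ by~\eqref{eq:commute}. Each term involves the Demazure product of a subword of $\ba$, which is at most $v$. Only the full word gives $v$, and it contributes $\pi_v$ times a single exponential. Finally, if $i$ is a left descent of $v$, then $\partial_v=\pi_iz_{i+1}\partial_{s_iv}$ lies in $\pi_i\cK$. Its expansion therefore involves only elements of the form $s_i*w$.
\end{proof}

Write $\partial_J=\partial_{c_J}$ and $\pi_J=\pi_{c_J}$. For $0\leq r\leq n-1$, put
\[
H_r=\sum_{|J|=r}\partial_J,\qquad K_r=\sum_{|J|=r}\pi_J.
\]
Let $\cJ=\sum_{j\in I}\cK y_j$. This is a left ideal, and its elements vanish in $\cM$.

\begin{lemma}[{cf.~\cite{Lam08}}]
\label{lem:central}
We have $\cJ H_r\subseteq\cJ$.
\end{lemma}

\begin{proof}
It suffices to show that $y_jH_r\in\cJ$, and we may assume $r\geq1$. A proper subset $J$ is a union of maximal cyclic intervals $[a,b]$, and $\partial_J$ is the product of the commuting operators $\partial_b\partial_{b-1}\cdots\partial_a$. Only $y_a,\dotsc,y_{b+1}$ fail to commute with the factors coming from $[a,b]$. These sets of variables are disjoint for different intervals.

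Suppose $j\in[a,b]$. By~\eqref{eq:leibniz}, $y_j$ moves to the right until it meets $\partial_j$. There it either deletes $\partial_j$ or becomes $y_{j+1}$, which commutes with all remaining factors. Hence
\[
y_j\partial_J\in\partial_{J\setminus\{j\}}+\cJ\qquad(j\in J).
\]
If instead $j=b+1$, we apply the second relation of~\eqref{eq:leibniz} to $\partial_b,\dotsc,\partial_a$ in turn. This gives
\[
y_j\partial_J\in-\sum_c\partial_{J\setminus\{c\}}+\cJ\qquad(j\notin J),
\]
where the sum is over those $c$ with $\{c,c+1,\dotsc,j-1\}\subseteq J$. The same formula holds, with an empty sum, when neither $j$ nor $j-1$ lies in $J$.

Now sum over all $J$ of size $r$. Every term is $\pm\partial_L$ with $|L|=r-1$ and $j\notin L$. Each such $L$ occurs once with sign $+$, from $J=L\cup\{j\}$. It occurs once with sign $-$, from $J=L\cup\{c\}$, where $c$ is the first of $j-1,j-2,\dotsc$ outside $L$. Here $c\neq j$ because $|L|\leq n-2$. So all terms cancel.
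\end{proof}

\begin{prop}
\label{prop:products}
For all $r_1,\dotsc,r_p\in\{0,\dotsc,n-1\}$, we have
\[
H_{r_1}\cdots H_{r_p}\equiv K_{r_1}\cdots K_{r_p}.
\]
\end{prop}

\begin{proof}
In a cyclically decreasing word, neither $j$ nor $j+1$ occurs to the right of $j$. So in $\partial_J$, the factor $z_{j+1}$ from~\eqref{eq:twist} commutes with everything to its right. Therefore $\partial_J=\pi_J\prod_{j\in J}z_{j+1}$. Since $z_j-1=z_jy_j$, we obtain $H_r-K_r\in\cJ$. The difference of the two products is
\[
\sum_{t=1}^pK_{r_1}\cdots K_{r_{t-1}}\,(H_{r_t}-K_{r_t})\,H_{r_{t+1}}\cdots H_{r_p}.
\]
Each summand lies in the left ideal $\cJ$ by Lemma~\ref{lem:central}.
\end{proof}

\begin{thm}
\label{thm:main}
For every $w\in W$, we have
\[
\G_w(\xx;\beta)=\sum_{v\geq w}\beta^{\ell(v)-\ell(w)}\,M_w^v\,F_v(\xx).
\]
Here $M_w^v$ is the number of Yamanouchi elements of type $w$ in $B_N(\ba)$, for any admissible reduced word $\ba$ of $v$ and any sufficiently large $N$.
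\end{thm}

\begin{proof}
Fix a monomial $\xx^r=x_1^{r_1}\cdots x_p^{r_p}$. We may assume that every $r_t\leq n-1$, since no other monomials occur on either side. By the definitions of $F_v$ and $\G_w$,
\begin{equation}
\label{eq:kernels}
H_{r_1}\cdots H_{r_p}=\sum_v\bigl([\xx^r]F_v\bigr)\,\partial_v,
\qquad
K_{r_1}\cdots K_{r_p}=\sum_w\bigl([\xx^r]\G_w(\xx;1)\bigr)\,\pi_w.
\end{equation}
These operators agree in $\cM$ by Proposition~\ref{prop:products}. By Lemma~\ref{lem:admissible} and Propositions~\ref{prop:count} and~\ref{prop:twist}, we have $\partial_v\equiv\sum_{w\leq v}M_w^v\pi_w$. Comparing coefficients of $\pi_w$ proves the claim for $\beta=1$. The general case follows because $F_v$ is homogeneous of degree $\ell(v)$, while a monomial of degree $d$ in $\G_w$ carries the factor $\beta^{d-\ell(w)}$.
\end{proof}

We can now deduce the conjecture.

\begin{cor}[{\cite[Conj.~7.21(2)]{LSS10}}]
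\label{cor:LSS}
For every $w\in W$, there are nonnegative integers $m_w^u$ such that
\[
\G_w(\xx;-1)=\sum_{u\ \mathrm{Grassmannian}}(-1)^{\ell(u)-\ell(w)}\,m_w^u\,F_u(\xx).
\]
If $w$ is Grassmannian, then $m_w^u=M_w^u$.
\end{cor}

\begin{proof}
Set $\beta=-1$ in Theorem~\ref{thm:main} and expand each $F_v$ by Theorem~\ref{thm:lam}. This expansion preserves degree, and there are finitely many $v$ of each length. If $w$ is Grassmannian and $M_w^v\neq0$, then $v$ is Grassmannian by Proposition~\ref{prop:twist}.
\end{proof}

\begin{cor}
For Grassmannian $v$, we have
\[
s_v^{(k)}=\sum_{w\ \mathrm{Grassmannian}}(-1)^{\ell(v)-\ell(w)}\,M_w^v\,g_w^{(k)}.
\]
\end{cor}

\begin{proof}
The coefficient of $g_w^{(k)}$ in $s_v^{(k)}$ is $\langle s_v^{(k)},\G_w(\xx;-1)\rangle$, which is given by Corollary~\ref{cor:LSS}.
\end{proof}

\section{Grassmannian elements}
\label{sec:grass}

Let $\mu$ be a partition with $\mu_1\leq k$. Place the letter $r-c\in I$ in the box in row $r$ and column $c$. Let $\ba(\mu)$ be the word obtained by reading the rows from top to bottom, each from left to right. This is a reduced word of a Grassmannian element $w_\mu$, and $\mu\mapsto w_\mu$ is a bijection onto the Grassmannian elements~\cite{LM05}. We abbreviate the index $w_\mu$ by $\mu$.

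\begin{prop}
The word $\ba(\mu)$ is admissible. We have $d=0$ at every box outside the first column. At the first box of row $r$, we have $d=0$ if $r=1$ or if $r=q+n+1-\mu_q$ for some nonempty row $q$. Otherwise, we have $d=1$.
\end{prop}

\begin{proof}
Each row has fewer than $n$ boxes. So its letters are distinct, and if it contains both $i$ and $i-1$, then $i-1$ directly follows $i$. This gives $d=0$ throughout row $1$. If $r,c>1$ and box $(r,c)$ holds $i$, then the previous $i$ is in box $(r-1,c-1)$. The only $i-1$ between them is in box $(r-1,c)$, so $d=0$.

Now consider box $(r,1)$ with $r>1$, which holds $i=r-1$. Row $r-1$ begins with $i-1$ and contains no $i$. For $2\leq j\leq\min(n,r-1)$, row $r-j$ contains $i$ exactly when $\mu_{r-j}\geq n+1-j$. Such a row does not begin with $i-1$, so it contains $i-1$ exactly when this inequality is strict.

If the inequality holds for no $j$, then $r\leq n$, no earlier row contains $i$, and $d=1$. Otherwise, take the least $j$ for which it holds. Then $d=0$ if it is an equality, and $d=1$ if it is strict. Since $\mu$ is a partition, any $j$ that gives equality is automatically the least one.
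\end{proof}

Thus, for Grassmannian elements, the construction of $B_N(\ba(\mu))$ adds at most one level-one tensor factor for each row of $\mu$.

\begin{remark}
Suppose $|\lambda|\leq|\mu|<n$. Then $\G_{w_\lambda}$ is the symmetric Grothendieck function of $\lambda$, and the affine Schur functions of degree $|\mu|$ are the Schur functions. So $M_\lambda^\mu$ is the multiplicity studied in~\cite[\S3]{MPS}, which counts Yamanouchi set-valued tableaux of shape $\lambda$ and weight $\mu$.
\end{remark}

\begin{ex}
Let $n=3$, and index operators by reduced words. For $\mu=(1,1,1,1)$, we have $\ba(\mu)=0120$ and
\[
\Theta_{0120}=\pi_0\,e^{\Lambda_1}\pi_1\,e^{\Lambda_2}\pi_2\,\pi_0.
\]
From~\eqref{eq:commute}, we compute
\begin{align*}
e^{\Lambda_2}\pi_{20}&\equiv\pi_{20}+\pi_2+\pi_0,
&e^{\Lambda_1}\pi_{12}&\equiv\pi_{12}+\pi_1+\pi_2,\\
e^{\Lambda_1}\pi_{10}&\equiv\pi_{10}+\pi_1+\pi_0,
&e^{\Lambda_1}\pi_{120}&\equiv\pi_{120}+2\pi_{12}+\pi_{10}+\pi_{20}+\pi_1.
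\end{align*}
Hence $B_N(0120)$ has twelve Yamanouchi elements, whose types are recorded by
\[
\partial_{0120}\equiv\pi_{0120}+3\pi_{012}+2\pi_{010}+\pi_{020}+3\pi_{01}+\pi_{02}+\pi_0.
\]
For $\mu=(2,1,1)$ and $\mu=(2,2)$, we find in the same way that
\[
\partial_{0212}\equiv\pi_{0212}+\pi_{021}+\pi_{02},\qquad
\partial_{0210}\equiv\pi_{0210}+\pi_{021}+\pi_{020}.
\]
Since $w_{(2)}=s_0s_2$, the degree $4$ part of $\G_{(2)}$ is $\beta^2(F_{211}+F_{1111})$. Here $F_{211}=m_{211}+2m_{1111}$ and $F_{1111}=m_{1111}$. This agrees with a direct count of the factorizations of the words $0222$, $0022$, and $0002$. Note that $F_{211}=s_{211}-s_{1111}$ is not Schur positive.
\end{ex}

\section{The inverse expansion}
\label{sec:inverse}

The signature rule also applies with the roles of $\pi_i$ and $\partial_i$ exchanged. The positivity now comes from cohomology in place of Demazure crystals.

We recall the facts we need about the cohomology ring $R$ of the affine flag variety~\cite{KK86}. It has a Schubert basis $\{\xi^v\mid v\in W\}$, graded by length, with $\xi^{\mathrm{id}}=1$. Its structure constants are nonnegative~\cite{KN98}. We index the basis so that the divided differences $A_i$ satisfy $A_i\xi^v=\xi^{s_iv}$ if $s_iv<v$, and $A_i\xi^v=0$ otherwise. Put $\eta_i=\xi^{s_i}-\xi^{s_{i-1}}$. The Leibniz rule shows that $A_i$ commutes with multiplication by any class in its kernel, and that
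\begin{equation}
\label{eq:leibnizR}
A_i\eta_i=\eta_{i+1}A_i+1,\qquad A_i\eta_{i+1}=\eta_iA_i-1.
\end{equation}

By Proposition~\ref{prop:twist}, the $\partial_v$ form a basis of $\cM$. We identify $\cM$ with the graded dual of $R$ by making $\partial_v$ dual to $\xi^v$. Left multiplication by $\partial_i$ on $\cM$ is then the transpose of $A_i$.

\begin{lemma}
\label{lem:E}
There are commuting invertible operators $E_i$ on $\cM$, for $i\in I$, such that
\begin{enumerate}
\item $E_i$ fixes $1$ and commutes with $\partial_j$ for $j\neq i$;
\item $E_i=E_{i-1}(1-y_i)$;
\item the coefficient of $\partial_u$ in $E_i\partial_v$ lies in $(-1)^{\ell(v)-\ell(u)}\ZZ_{\geq0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, left multiplication by $y_j$ on $\cM$ is the transpose of multiplication by $\eta_j$. Indeed, both operators annihilate $1$, and transposing~\eqref{eq:leibnizR} shows that both obey the relations~\eqref{eq:leibniz}. These properties determine their values on every $\partial_v$.

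For $r\geq0$, let $\xi_{i,r}$ be the Schubert class of $s_is_{i-1}\cdots s_{i-r+1}$, and put $\xi_{i,-1}=0$. No commutation or braid move applies to this word, so it is the only reduced word of its element. Hence $A_i\xi_{i,r}=\xi_{i-1,r-1}$, and $A_j\xi_{i,r}=0$ for $j\neq i$. We claim that
\[
f_{i,r}:=\xi_{i,r}-\xi_{i-1,r}-\eta_i\,\xi_{i-1,r-1}
\]
is zero. This is clear for $r=0$. For $r\geq1$, equation~\eqref{eq:leibnizR} gives $A_{i-1}f_{i,r}=f_{i-1,r-1}$ and $A_jf_{i,r}=0$ for $j\neq i-1$. A class of positive degree annihilated by every $A_j$ is zero, so the claim follows by induction on $r$.

Let $E_i$ be the transpose of multiplication by $\sum_{r\geq0}(-1)^r\xi_{i,r}$. Only finitely many terms act nontrivially on each $\partial_v$. The operators $E_i$ commute, and they are unitriangular with respect to length. Property~(1) follows from $A_j\xi_{i,r}=0$ for $j\neq i$. Property~(2) is the claim above, and~(3) is the nonnegativity of the structure constants.
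\end{proof}

\begin{thm}
\label{thm:inverse}
For every $v\in W$, there are nonnegative integers $N_v^w$ such that
\[
F_v(\xx)=\sum_{w\geq v}(-\beta)^{\ell(w)-\ell(v)}\,N_v^w\,\G_w(\xx;\beta).
\]
If $v$ is Grassmannian, then only Grassmannian $w$ occur.
\end{thm}

\begin{proof}
By~\eqref{eq:twist} and Lemma~\ref{lem:E}(2), we have $\pi_i=\partial_iE_{i+1}E_i^{-1}$ on $\cM$. Let $\ba$ be an admissible reduced word of $w$. Using Lemma~\ref{lem:E}(1), move each $E_j^{\pm1}$ to the right as in the proof of Proposition~\ref{prop:twist}. This gives
\[
\pi_w\equiv E_{a_1}^{d_1}\partial_{a_1}\cdots E_{a_m}^{d_m}\partial_{a_m}\cdot1.
\]
Every $d_t$ is nonnegative, and $\partial_i\partial_u$ is either $\partial_{s_iu}$ or $0$. So Lemma~\ref{lem:E}(3) yields
\[
\pi_w\equiv\sum_v(-1)^{\ell(w)-\ell(v)}N_v^w\,\partial_v\qquad\text{with }N_v^w\geq0.
\]
This matrix is inverse to $(M_w^v)$, so $N_v^w=0$ unless $v\leq w$. Now compare coefficients of $\partial_v$ in~\eqref{eq:kernels} using Proposition~\ref{prop:products}, and restore $\beta$ by homogeneity.

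Finally, if $i$ is a left descent of $w$, then $\pi_w\in\partial_i\cK$. Hence $i$ is a left descent of every $v$ with $N_v^w\neq0$, which proves the last statement.
\end{proof}

For Grassmannian elements, setting $\beta=-1$ and dualizing gives $g_w^{(k)}=\sum_vN_v^w\,s_v^{(k)}$, which is the positivity proved in~\cite{BG26}.

The numbers $M_w^v$ are combinatorial for all $v$ and $w$. For non-Grassmannian $w$, however, the last step to affine Schur functions in Corollary~\ref{cor:LSS} relies on Theorem~\ref{thm:lam}, whose proof is geometric. Our argument is also not bijective, whereas in the finite Grassmannian case the uncrowding map gives a bijection (see~\cite[\S3]{MPS}).

\begin{prob}
Construct an affine uncrowding map: a weight-preserving bijection from the factorizations counted by $\G_w$ to pairs consisting of a factorization counted by some $F_v$ and a Yamanouchi element of type $w$ in the crystal attached to $v$.
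\end{prob}

\end{document}
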